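\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\T}{\mathsf T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathscr A}
\newcommand{\eps}{\varepsilon}

\title{Nonlinear variations of generalized Hermite processes:\\
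a complete expansion, a second critical index\\ and the anisotropic transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider fractionally filtered generalized Hermite processes of any order
$q\ge2$, with any admissible monomial kernel and any index $0<h<1$. For every
Borel function $F$ of polynomial growth, we expand the $F$-variation down to
the central-limit scale. For the quadratic variation the expansion is
explicit. The Rosenblatt limit obtained by Assaad for $h\le1/2$ holds, with
the same normalization, exactly when $h<1-\theta/2$, where $\theta$ is the
smallest singularity exponent of the kernel. At $h=1-\theta/2$ a logarithm
appears. Above that index the limit has a component in each of the chaoses
$2,4,\ldots,2q$. We determine the optimal rate exponent of the Rosenblatt
approximation, and we extend the Brownian--Rosenblatt transition at
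$h\downarrow0$ to all anisotropic kernels.
\end{abstract}

\section{Introduction}

A generalized Hermite process is a self-similar process with stationary
increments, built as a multiple Wiener integral from a homogeneous kernel. A
fractional filter moves its index to any $h\in(0,1)$ and leaves the order $q$
of the integral unchanged \cite{BT}. For monomial kernels and $0<h\le1/2$,
Assaad \cite[Theorem~3.1]{A} proved that the centered quadratic variation
satisfies
\[
 N^{2h+\theta-1}V_N\longrightarrow C_hR,
\]
where $R$ is a Rosenblatt process of index $1-\theta$ and $\theta$ depends on
the kernel only. That paper also gives an upper bound for the error. For
isotropic kernels it describes a transition to Brownian motion when
$h=h_N\downarrow0$, and it leaves the anisotropic case open. We ask how far in
$h$ the Rosenblatt limit extends, what its true error is, whether the
transition needs isotropy, and what happens when the square is replaced by an
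arbitrary function.

For ordinary Hermite processes, the Rosenblatt limit of the quadratic
variation is due to Tudor and Viens \cite{TV} and to Chronopoulou, Tudor and
Viens \cite{CTV}. For the Rosenblatt process of index below $2/3$, the error
is shown in \cite{TV} to be asymptotically normal. Gehringer \cite{Ge}
obtained central and noncentral limits for power series, with coefficients
$O(1/k!)$, of moving averages of ordinary Hermite processes. Central limit
theorems for integer powers of a sparse family of increments are proved in
\cite{ALT}.

The model for a general answer is the theory of Gaussian sequences
\cite{BM,DM,Ta}; see \cite{DRZ} for a recent Hilbert-valued version.
Expansions with several terms were obtained by Ho and Hsing \cite{HH} for
linear processes, and by Marcus and Rosen \cite{MR} for increments of Gaussian
processes. Here the increments are neither Gaussian nor linear, and the filter
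acts at all distances. The coefficients of our expansion are derivatives of a
shifted expectation, as in \cite{HH}. Our limit above $h=1-\theta/2$ is a
non-Gaussian counterpart of the Wick square of the derivative in \cite{MR}.

We answer the four questions by studying one object: the conditional
expectation of a function of one increment, given the remote past. No diagram
estimates are needed. Section~\ref{sec:strategy} outlines the argument, and
Section~\ref{sec:scope} lists the borderline points that remain undecided.

\section{Model and notation}

Let $W$ be a two-sided Brownian motion, $I_n$ its multiple integrals and $D$
the Malliavin derivative \cite{Nu}. Let $\cF_a$ be generated by the increments
of $W$ before time $a$, and put $\E_a=\E[\,\cdot\mid\cF_a]$. The numbers
$p\in[2,\infty)$ and $T>0$ are arbitrary. We use freely that all $L^p$ and
$\mathbb D^{k,p}$ norms are equivalent on a fixed finite sum of chaoses, scalar
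or Hilbert-valued. Processes converge \emph{strongly} if the supremum of the
difference over $[0,T]$ tends to zero in every $L^p$. The arrow $\Rightarrow$
denotes convergence in law in the Skorokhod space on $[0,T]$, and $B$ is a
standard Brownian motion.

Fix $q\ge2$, write $[q]=\{1,\ldots,q\}$, and let
\[
 0<\theta=\theta_1\le\cdots\le\theta_q,\qquad d=\sum_j\theta_j<1,\qquad
 \gamma_j=-\frac{1+\theta_j}2 .
\]
These are the admissible exponents of \cite{A}. Let $\mu$ be the number of $j$
with $\theta_j=\theta$; the kernel is isotropic if $\mu=q$. Put
\[
 H_0=1-\frac d2,\qquad 0<h<1,\qquad\beta=h-H_0 .
\]
For $\bn\in\mathbb N_0^q$ let $\sigma(\bn)=\frac12\sum_jn_j\theta_j$, and let
$g_\bn$ be the tensor product containing $n_j$ copies of $x_+^{\gamma_j}$ for
each $j$. Subsets of $[q]$ are identified with their indicator vectors. When
$\sigma(\bn)<1/2$, set
\[
 \xi_\bn(\psi)=I_{|\bn|}\Big(\int\psi(u)\,
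 g_\bn(u-x_1,\ldots,u-x_{|\bn|})\dd u\Big),\qquad
 \xi_0(\psi)=\int\psi,\qquad \xi=\xi_{[q]} .
\]
For $u<v$, with Euler's beta function,
\begin{equation}\label{eq:beta}
 \int(u-x)_+^{\gamma_j}(v-x)_+^{\gamma_k}\dd x
 =w_{jk}(v-u)^{-(\theta_j+\theta_k)/2},\qquad
 w_{jk}=\mathrm B(\gamma_j+1,-\gamma_j-\gamma_k-1).
\end{equation}
The Hardy--Littlewood--Sobolev inequality therefore gives, also for
Hilbert-valued $\psi$,
\begin{equation}\label{eq:HLS}
 \|\xi_\bn(\psi)\|_p\le C\|\psi\|_{L^{1/(1-\sigma(\bn))}} .
\end{equation}
Put $Z_\bn(t)=\xi_\bn(\1_{[0,t]})$. In particular $R=Z_{(2,0,\ldots,0)}$ is a
multiple of the Rosenblatt process of index $1-\theta$.

The filter $\varphi_\beta(u)=(1-u)_+^\beta-(-u)_+^\beta$, with
$\varphi_0=\1_{[0,1)}$, belongs to $L^{1/H_0}$ because $0<h<1$. Define
\[
 X_t=c_h\,\xi\big((t-\cdot)_+^\beta-(-\cdot)_+^\beta\big),\qquad
 \varphi=c_h\varphi_\beta,\qquad Y=X_1=\xi(\varphi),
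\]
where $c_h>0$ makes $\E Y^2=1$. For $h\le1/2$ this is the process of \cite{A}.
For $\mu=q$ and $h=H_0$ it is the ordinary Hermite process. Given a Borel
function $F$ of polynomial growth, put
\[
 S_N^F(t)=\sum_{0\le k<\lfloor Nt\rfloor}
 \Big[F\big(N^h(X_{(k+1)/N}-X_{k/N})\big)-\E F(Y)\Big].
\]
The centered quadratic variation is $V_N=N^{-2h}S_N^F$ with $F(y)=y^2$.

The orthogonal maps $g\mapsto g(\cdot-s)$ and $g\mapsto r^{-1/2}g(\cdot/r)$ of
$L^2(\R)$ induce law-preserving automorphisms $\tau_s$ and $\cD_r$ of the
algebra of random variables. They satisfy
\[
 \tau_s\E_a=\E_{a+s}\tau_s,\quad \cD_r\E_a=\E_{ra}\cD_r,\quad
 \cD_r\tau_s=\tau_{rs}\cD_r,\quad
 \cD_r\xi_\bn(\psi)=r^{\sigma(\bn)-1}\xi_\bn(\psi(\cdot/r)).
\]
Consequently
\begin{equation}\label{eq:stat}
 S_N^F(t)=\cD_{1/N}\sum_{0\le k<\lfloor Nt\rfloor}\tau_kG,\qquad
 G=F(Y)-\E F(Y).
\end{equation}

\subsection{Constants}

For $0<a\le d$ with $a\ne2\beta$, put
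\[
 \Lambda_a=\frac{2\Gamma(1-a)\sin(\pi a/2)\Gamma(1+\beta)^2}
 {\Gamma(3+2\beta-a)\sin(\pi(a-2\beta)/2)},\qquad
 \Lambda'=\frac2\pi\Gamma(1-2\beta)\sin(\pi\beta)\Gamma(1+\beta)^2 .
\]
If $a>2\beta$, Parseval's formula gives
$\Lambda_a=\iint\varphi_\beta(u)\varphi_\beta(v)|u-v|^{-a}\dd u\dd v>0$; see
\cite[Section~2.1]{A}. For $A,A'\subset[q]$ of equal size, let $\cB_{A,A'}$ be
the permanent of $(w_{jk})_{j\notin A,k\notin A'}$, and let
$\sigma_{A,A'}=\sigma(A)+\sigma(A')$. With $\cB_0=\cB_{\emptyset,\emptyset}$
and $\cB_*=\cB_{\{1\},\{1\}}$, we have $c_h^2=(\cB_0\Lambda_d)^{-1}$. We set
\[
 C_h=c_h^2\mu^2\cB_*\Lambda_{d-\theta},\qquad
 \mathcal I=\{(A,A'):1\le|A|=|A'|<q\}.
\]
The least value of $\sigma_{A,A'}$ on $\mathcal I$ is $\theta$. Let $\sigma_*$
be the next one. It is the smaller of $(\theta+\theta_{\mu+1})/2$, present if
$\mu<q$, and $\theta_1+\theta_2$, present if $q\ge3$. If $q=\mu=2$, put
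$\sigma_*=\infty$.

Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on
$[-1,\infty)$. For $r\ge1$ and $z\in\R^q$, define
\begin{gather*}
 Y_r(z)=\sum_{A\subset[q]}z^A\,\xi_{A^c}\big(\varphi\chi(\cdot/r)\big),\qquad
 Y_r=Y_r(0),\\
 a_\bn(r)=\frac1{\bn!}\,\partial_z^\bn\,\E F(Y_r(z))\Big|_{z=0},\qquad
 b=\frac{\mathrm d}{\mathrm dy}\E F(Y+y)\Big|_{y=0}.
\end{gather*}
Section~\ref{sec:smooth} shows that these derivatives exist. If $h\le H_0$,
then $\varphi\in L^1$ and we allow $r=\infty$. Finally, let
\[
 \Sigma=\{\sigma(\bn)+k(1-h):\bn\in\mathbb N_0^q,\ k\in\mathbb N_0\},\qquad
 \omega=\begin{cases}\min\{1-h+\theta/2,\,2-2h,\,1\},&h\ne H_0,\\
 1,&h=H_0.\end{cases}
\]

\section{Main results}

\begin{theorem}[Quadratic variation on the whole range]\label{thm:quad}
Let $h_c=1-\theta/2$.

\smallskip\noindent{\rm(a)} The following limits hold strongly, and at each
time in every $\mathbb D^{k,p}$:
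\begin{align*}
 N^{2h+\theta-1}V_N&\longrightarrow C_hR&&(0<h<h_c),\\
 (N/\log N)\,V_N&\longrightarrow c_h^2\mu^2\cB_*\Lambda'R&&(h=h_c),\\
 NV_N&\longrightarrow\cW&&(h_c<h<1).
\end{align*}
The two constants are positive. For $h>h_c$, the process $\cW$ is
$(2h-1)$-self-similar, has stationary increments, and has a nonzero component
in each of the chaoses $2,4,\ldots,2q$.

\smallskip\noindent{\rm(b)} The process $\cW$ is defined for all $h>3/4$, and
for every $h\in(0,1)$
\begin{equation}\label{eq:quad}
 N^{2h}V_N=c_h^2\!\!\sum_{\substack{(A,A')\in\mathcal I\\\sigma_{A,A'}<1/2}}\!\!
 \cB_{A,A'}\Lambda_{d-\sigma_{A,A'}}N^{1-\sigma_{A,A'}}Z_{A+A'}
 +\1_{\{h>3/4\}}N^{2h-1}\cW+\cE_N .
\end{equation}
Here $\Lambda_{2\beta}$ stands for $\Lambda'\log N$, and
$\|\sup_{[0,T]}|\cE_N|\|_p\le C\sqrt N\log^2N$. If $h\ne3/4$, then
$\cE_N/\sqrt N\Rightarrow\varsigma B$ with $\varsigma>0$, where $\sqrt N$ must
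be replaced by $\sqrt{N\log N}$ if $\sigma_{A,A'}=1/2$ for some pair in
$\mathcal I$.

\smallskip\noindent{\rm(c)} Let $h<h_c$, $t>0$ and
$\kappa=\min\{\sigma_*,2-2h,1/2\}-\theta$. As $N\to\infty$,
\[
 \|N^{2h+\theta-1}V_N(t)-C_hR(t)\|_{\mathbb D^{k,p}}\asymp\ell_NN^{-\kappa},
 \qquad
 \ell_N=\begin{cases}\log N,&\sigma_*=2-2h<1/2,\\
 \sqrt{\log N},&\sigma_*=1/2<2-2h,\\1,&\text{otherwise},\end{cases}
\]
with one exception: if $h=3/4$ and $\sigma_*\ge1/2$, we assert only that the
norm lies between $cN^{-\kappa}$ and $CN^{-\kappa}\log^2N$.
\end{theorem}

\begin{remark}[Comparison with the known rates]
For $h\le1/2$, the upper bound of \cite{A} has exponent
$\min\{\kappa,\theta_2,|\beta|/(2+2|\beta|)\}$. For example, if $q=2$ and
$\theta_1=\theta_2=0.05$, that exponent is $0.05$, whereas $\kappa=0.45$. When
$X$ is the Rosenblatt process, $R$ is a multiple of $X$. Part (b) then extends
the normality of the adjusted variation in \cite{TV} from $h<2/3$ to $h<3/4$.
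\end{remark}

We turn to general functions. Replacing $F(y)$ by $F(y)-by$ changes $S_N^F(t)$
by the explicit term $bN^hX_{\lfloor Nt\rfloor/N}$. The assumption on $b$ below
is therefore only a normalization.

\begin{theorem}[Complete expansion for an arbitrary function]\label{thm:gen}
Let $0<h<1$, let $F$ be Borel of polynomial growth, and suppose that $b=0$ or
$h=H_0$. There are an integer $J$ and continuous processes $Z_{\sigma,j}$ with
stationary increments, all lying in a finite sum of chaoses, such that
\begin{equation}\label{eq:gen}
 S_N^F=\sum_{\substack{\sigma\in\Sigma\\0<\sigma<1/2}}\sum_{j=0}^J
 N^{1-\sigma}(\log N)^jZ_{\sigma,j}+\cE_N,\qquad
 \Big\|\sup_{[0,T]}|\cE_N|\Big\|_p\le C\sqrt N(\log N)^{J+1}.
\end{equation}
Moreover:
\begin{enumerate}
\item[\rm(a)] For each $\sigma$, the nonzero $Z_{\sigma,j}$ with largest $j$
is $(1-\sigma)$-self-similar.
\item[\rm(b)] If $\sigma<\omega$, then $Z_{\sigma,j}=0$ for $j\ge1$, and
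$Z_{\sigma,0}=\lim_{r\to\infty}\sum_{\sigma(\bn)=\sigma}a_\bn(r)Z_\bn$. If
$h\le H_0$, then $a_\bn(r)\to a_\bn(\infty)$.
\item[\rm(c)] If $1/2\notin\Sigma$, then $\cE_N/\sqrt N\Rightarrow\varsigma B$
for some $\varsigma\ge0$.
\item[\rm(d)] Let $h<(1+\theta)/2$ or $h=H_0$. Then
$\cE_N/\sqrt{N\log N}\Rightarrow\varsigma'B$ for some $\varsigma'\ge0$. The
conclusion of {\rm(c)} holds if $a_\bn(r)\to0$ for every $\bn$ with
$\sigma(\bn)=1/2$, in particular if there is no such $\bn$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Power variations and Hermite processes]\label{cor}
{\rm(a)} Let $h\le H_0$ and $F(y)=|y|^s$ with $s>0$. Then
$N^{\theta-1}S_N^F\to c(s)R$ strongly. The function $c$ is real analytic on
$(0,\infty)$, and its zeros are isolated.

{\rm(b)} Let $X$ be an ordinary Hermite process and
$\Phi(y)=\E F(Y_\infty(y,\ldots,y))$. Let $m\le\infty$ be the least $m\ge1$
with $\Phi^{(m)}(0)\ne0$. If $m\theta<1$, then $N^{m\theta/2-1}S_N^F$ converges
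strongly to $\Phi^{(m)}(0)Z_{(m,0,\ldots,0)}/m!$. If $m\theta=1$, then
$S_N^F/\sqrt{N\log N}\Rightarrow\varsigma'B$ with $\varsigma'>0$. If
$m\theta>1$, then $S_N^F/\sqrt N\Rightarrow\varsigma B$ with $\varsigma\ge0$.
\end{corollary}

\begin{theorem}[Anisotropic Gaussian--Rosenblatt transition]\label{thm:cross}
Let the exponents $\theta_j$ be arbitrary and fixed, and let $h=h_N\to0$. Put
\[
 \mathcal Q_N=N^{2h_N-1/2}V_N,\qquad\lambda_N=h_NN^{1/2-\theta},\qquad
 \overline C=\frac{\mu^2\cB_*\,\Lambda_{d-\theta}|_{\beta=-H_0}}
 {2\cB_0\,\mathrm B(d/2,1-d)}>0 .
\]
If $\lambda_N\to\lambda\in[0,\infty)$, then
$\mathcal Q_N\Rightarrow\sqrt3B+\lambda\overline CR$, with $B$ independent of
$R$. If $\lambda_N\to\infty$, then $\mathcal Q_N/\lambda_N\to\overline CR$
strongly.
\end{theorem}

\section{Strategy of the proofs}\label{sec:strategy}

For $r\ge1$ put
\[
 \T_r=\cD_{1/r}\E_{-r}=\E_{-1}\cD_{1/r}.
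\]
This operator conditions on the past at distance $r$ and rescales that distance
to one. It contracts every $L^p$, and $\T_r\T_s=\T_{rs}$.

\paragraph{Arbitrary functions.}
The noise on $[0,1]$ smooths $F$ (Section~\ref{sec:smooth}). We then cut the
filter at distance $r$ and differentiate in $r$, in the spirit of the flow
equations of renormalization theory \cite{Po}. This gives a triangular linear
system, in which each step gains a factor $r^{h-1}$. Solving it expands
$\T_rF(Y)$ in powers of $r$ and $\log r$ (Section~\ref{sec:flow}). A term
$r^{-\sigma}$ with $\sigma<1/2$ contributes $N^{1-\sigma}$ to the variation.
Faster terms are handled by martingale approximation (Section~\ref{sec:sums}).

\paragraph{The square.}
Once the expansion is known to exist in norm, its coefficients can be found by
testing against smooth functions. This reduces Theorem~\ref{thm:quad} to one
scalar integral, evaluated in Appendix~\ref{app}.

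\paragraph{The transition.}
Only the first term of the expansion is needed, but uniformly in $h$.
Section~\ref{sec:cross} obtains it directly from \eqref{eq:HLS}.

\section{Smoothing and translation estimates}\label{sec:smooth}

Let $f$ be the symmetric kernel of $Y$, and let $\mathsf K=L^2[0,1]$. Let
$\mathcal Y$ be the convex set of variables in the chaoses of order at most $q$
whose symmetric kernel of order $q$ equals $f$ on $[0,1]^q$. It contains $Y$
and every $Y_r(z)$, and is stable under adding constants. Malliavin smoothness
of ordinary Hermite processes was established by Moldavskaya \cite{Mo}. We need
a version that is uniform over $\mathcal Y$, and we obtain it from the
decoupling inequality used in \cite{CoTV}.

\begin{lemma}[Uniform nondegeneracy]\label{lem:nondeg}
For every $p$,
$\sup_{\tilde Y\in\mathcal Y}\E\|D\tilde Y\|_{\mathsf K}^{-p}<\infty$.
\end{lemma}

\begin{proof}
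Put $m=q-1$ and fix $n\ge1$. Let $\mathsf V\subset\mathsf K$ be spanned by $n$
functions $(1-x)^{-s}$ with distinct $s\in((1-\theta)/2,1/2)$, so that
$\gamma_j-s<-1$. For $0\ne v\in\mathsf V$, the functions
$v_j(u)=\int_0^u(u-x)^{\gamma_j}v(x)\dd x$, $j\in[q]$, then all tend to
$+\infty$ or all tend to $-\infty$ as $u\uparrow1$. Integrating $m$ variables
of $f$ against nonzero $v^1,\ldots,v^m\in\mathsf V$ leaves
\[
 f[v^1,\ldots,v^m](x)=\frac{c_h}{q!}\sum_{\varpi\in\mathfrak S_q}\int_x^1
 (1-u)^\beta(u-x)^{\gamma_{\varpi(q)}}\prod_{i=1}^mv^i_{\varpi(i)}(u)\dd u,
 \qquad0<x<1 .
\]
For $x$ near $1$ all integrands have the same strict sign, so this element of
$\mathsf K$ is nonzero. By multilinearity and compactness,
\begin{equation}\label{eq:multi}
 \|f[v^1,\ldots,v^m]\|_{\mathsf K}\ge c\prod_i\|v^i\|\qquad(v^i\in\mathsf V).
\end{equation}

Condition on the noise orthogonal to $\mathsf V$. Then
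$D\tilde Y|_{[0,1]}=Q(\zeta)$, where $\zeta$ is standard Gaussian in
$\mathsf V$ and $Q$ is a $\mathsf K$-valued polynomial of degree $m$ with
leading part $qf[\zeta,\ldots,\zeta]$. Let $\zeta_i^0,\zeta_i^1$, $i\le m$, be
independent copies of $\zeta/\sqrt m$. Applying Cauchy--Schwarz once for each
$i$ gives
\[
 \mathbb P(\|Q(\zeta)\|\le\eps)^{2^m}\le
 \mathbb P\big(\|Q(\zeta_1^{e_1}+\cdots+\zeta_m^{e_m})\|\le\eps
 \text{ for all }e\in\{0,1\}^m\big).
\]
The alternating sum of these $2^m$ values of $Q$ equals
$q!\,f[\zeta_1^0-\zeta_1^1,\ldots,\zeta_m^0-\zeta_m^1]$. By \eqref{eq:multi},
the last event forces $\prod_i\|\zeta_i^0-\zeta_i^1\|\le C\eps$. This has
probability at most $C\eps^{n/2}$, since $\E\|\zeta\|^{-n/2}<\infty$. Hence
$\mathbb P(\|D\tilde Y\|_{\mathsf K}\le\eps)\le C_n\eps^{n/2^q}$ uniformly on
$\mathcal Y$, and $n$ is arbitrary.
\end{proof}

Let $\tilde Y$ range over an $L^2$-bounded subset of $\mathcal Y$, and let $U$
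be Hilbert-valued in a fixed finite sum of chaoses. Put $\Theta_0=U$, and let
$\Theta_{k+1}$ be the Skorokhod integral of
$\Theta_k\1_{[0,1]}D\tilde Y/\|D\tilde Y\|_{\mathsf K}^2$. By
Lemma~\ref{lem:nondeg} and Meyer's inequalities, $\|\Theta_k\|_p\le C\|U\|_2$.
Smooth $\cF_0$-measurable variables have zero derivative on $[0,1]$. For
$F\in C_c^\infty$, integration by parts \cite[Section~2.1]{Nu} therefore gives
\begin{equation}\label{eq:ibp}
 \E_0[F^{(k)}(\tilde Y)U]=\E_0[F(\tilde Y)\Theta_k],\qquad
 \big\|\E_0[F^{(k)}(\tilde Y)U]\big\|_p\le C\|F(\tilde Y)\|_{2p}\|U\|_2 .
\end{equation}
In particular $\tilde Y$ has a density.

For Borel $F$ of polynomial growth, we take the identity in \eqref{eq:ibp} as
the definition of its left side. Choose $F_l\in C_c^\infty$ converging to $F$
almost everywhere, under a common polynomial bound. Then
$F_l(\tilde Y)\to F(\tilde Y)$ in every $L^p$, with uniformly bounded norms.
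Below, derivatives of $F$ occur only under $\E$ or $\E_a$ with $a\le0$. The
chain rule and Taylor's formula thus pass from $F_l$ to $F$ by dominated
convergence. This also shows that $\E F(Y_r(z))$ and $\E F(Y+y)$ are smooth in
$z$ and $y$.

If $h\le H_0$, the coefficients of $Y_r(z)$ converge in $L^2$ to those of
$Y_\infty(z)$, by \eqref{eq:HLS}. Interpolating linearly between them and using
\eqref{eq:ibp} gives $a_\bn(r)\to a_\bn(\infty)$.

\begin{lemma}[Translations seen from the remote past]\label{lem:trans}
For $0\le s\le1$ and $r\ge1$, $\|\E_{-r}(\tau_sG-G)\|_p\le C/r$.
\end{lemma}

\begin{proof}
We may take $r$ large. The diffeomorphism $\phi(x)=x+s\chi(2x/r)$ is the
identity on $(-\infty,-r]$, is the translation by $s$ on $[-r/2,\infty)$, and
satisfies $\phi'=1+O(1/r)$. Let $\mathcal O$ be the automorphism induced by the
orthogonal map $g\mapsto\sqrt{\phi'}\,g\circ\phi$. Then
$\E_{-r}\mathcal O=\E_{-r}$. After a change of variable,
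$\tilde Y=\mathcal O\tau_sY$ has kernel
\[
 \int\varphi(\phi(u)-s)\,\phi'(u)\prod_j(\phi(u)-\phi(x_j))_+^{\gamma_j}
 \sqrt{\phi'(x_j)}\dd u .
\]
The integrand is that of $Y$ multiplied by $1+O(1/r)$, uniformly, and the
factor equals $1$ when all $x_j\in[0,1]$. Thus $\tilde Y\in\mathcal Y$, and
\eqref{eq:HLS} applied to $|\varphi|$ gives $\|\tilde Y-Y\|_2\le C/r$. Now
apply \eqref{eq:ibp} to
\[
 \E_{-r}(\tau_sG-G)=\int_0^1\E_{-r}\big[F'(Y+t(\tilde Y-Y))(\tilde Y-Y)\big]\dd t .
 \qedhere
\]
\end{proof}

\section{Expansion of the conditional expectation}\label{sec:flow}

We have $\T_rI_n(g)=I_n(\mathsf s_r^{\otimes n}g)$, where
$\mathsf s_rg(x)=r^{1/2}g(rx)\1_{\{x<-1\}}$. The functions
$k_j(x)=|x|^{\gamma_j}\1_{\{x<-1\}}$ satisfy $\mathsf s_rk_j=r^{-\theta_j/2}k_j$.
Let $\cH_0$ be their span, in which the distinct $k_j$ are declared
orthonormal. Let $\cH_1=L^2(\R,(1\vee x^2)\dd x)$; on this space
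$\|\mathsf s_r\|\le1/r$. Since $\cH_0\cap\cH_1=\{0\}$, the orthogonal sum
$\cH=\cH_0\oplus\cH_1$ embeds continuously in $L^2(\R)$. On $\cH$ we have
$\|\mathsf s_r\|\le r^{-\theta/2}$. Let $\mathsf p$ be the projection of $\cH$
onto $\cH_0$.

Let $\sA$ be the space of $U\in\mathbb D^\infty$ for which all the seminorms
\[
 \|U\|_{n,p}=\|D^nU\|_{L^p(\Omega;\cH^{\otimes n})},\qquad n\ge0,\quad p\ge2,
\]
are finite. It is complete, and multiplication is continuous by the Leibniz
rule. Since $D^n\T_r=\mathsf s_r^{\otimes n}\T_rD^n$,
\begin{equation}\label{eq:contr}
 \|\T_rU\|_{n,p}\le r^{-n\theta/2}\|U\|_{n,p}.
\end{equation}

For $u$ in a compact interval, write $(u-\cdot)_+^{\gamma_j}=k_j+l_{j,u}$. Then
$l_{j,u}(x)=O(|x|^{\gamma_j-1})$ as $x\to-\infty$, so by \eqref{eq:beta}
\[
 \int|l_{j,u}(x)l_{j,v}(x)|(1\vee x^2)\dd x\le C|u-v|^{-\theta_j}.
\]
Expand the tensor product and argue as for \eqref{eq:HLS}. For $\psi$ supported
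in that interval, the kernel of $\xi(\psi)$ then lies in $\cH^{\otimes q}$, and
\begin{equation}\label{eq:local}
 \|\xi(\psi)\|_{n,p}\le C\|\psi\|_{L^{1/H_0}},\qquad
 \mathsf p^{\otimes n}D^n\xi(\psi)=\Big(\sum_jk_j\partial_{z_j}\Big)^{\otimes n}
 \sum_Az^A\xi_{A^c}(\psi)\Big|_{z=0}.
\end{equation}

Put $k^{\otimes\bn}=\bigotimes_jk_j^{\otimes n_j}$ and
$\eta_\bn=I_{|\bn|}(k^{\otimes\bn})$, so that
$\T_r\eta_\bn=r^{-\sigma(\bn)}\eta_\bn$. Let $\mathsf E_\sigma$ be the span of
the $\eta_\bn$ with $\sigma(\bn)=\sigma$. For $U\in\sA$, let $\Pi_\sigma U$ be
the $\mathsf E_\sigma$-component of the formal sum
$\sum_nI_n(\mathsf p^{\otimes n}\E D^nU)/n!$. Then $\Pi_\sigma$ is a continuous
projection onto $\mathsf E_\sigma$, and it vanishes on the other
$\mathsf E_{\sigma'}$.

\begin{lemma}[Spectral expansion]\label{lem:spec}
Let $0<a\le1$ and $\mathsf Q_r=\T_r-\sum_{\sigma<a}r^{-\sigma}\Pi_\sigma$. The
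operators $r^a\mathsf Q_r$, $r\ge1$, are equicontinuous on $\sA$.
\end{lemma}

\begin{proof}
Fix an integer $m\ge2/\theta$. Write $U=\sum_{n<m}I_n(g_n)+U'$, where
$g_n=\E D^nU/n!\in\cH^{\otimes n}$. The parts $\mathsf p^{\otimes n}g_n$ give
the eigenfunctions $\eta_\bn$. On the orthogonal complement of
$\cH_0^{\otimes n}$, the norm of $\mathsf s_r^{\otimes n}$ is at most $1/r$.
Finally, $\E D^n\T_rU'=0$ for $n<m$. The Hilbert-valued Poincar\'e inequality
$\|V-\E V\|_p\le C\|DV\|_p$ \cite[Section~1.5]{Nu} and \eqref{eq:contr} then give
\[
 \|\T_rU'\|_{n,p}\le C\|\T_rU'\|_{n\vee m,p}\le Cr^{-1}\|U\|_{n\vee m,p}.
 \qedhere
\]
\end{proof}

We call $\Psi:[1,\infty)\to\sA$ \emph{expandable to order} $a\in[0,1]$ if, for
every $\eps>0$ and in every seminorm,
\[
 \Psi(r)=\sum_{\sigma\in\Sigma,\ \sigma<a}r^{-\sigma}\Psi_\sigma(\log r)
 +O(r^{-a+\eps}).
\]
Here the $\Psi_\sigma$ are polynomials whose coefficients belong to $\sA$ and
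have finite chaos expansions. The sum is finite, and its terms are unique.

\begin{lemma}[Integration over scales]\label{lem:int}
If $\Psi$ is expandable to order $a>0$, then so is
$\int_1^r\T_{r/\rho}\Psi(\rho)\dd\rho/\rho$. If all the $\Psi_\sigma$ vanish,
the coefficient of $r^{-\sigma}$ in the integral is a constant element of
$\mathsf E_\sigma$.
\end{lemma}

\begin{proof}
Split $\T_{r/\rho}$ as in Lemma~\ref{lem:spec}. A projection contributes
$r^{-\sigma}\int_1^r\rho^{\sigma-1}\Pi_\sigma\Psi(\rho)\dd\rho$. The explicit
terms of $\Psi$ integrate to terms of the required form. For the error term of
$\Psi$, write $\int_1^r=\int_1^\infty-\int_r^\infty$. This gives $r^{-\sigma}$
times an element of $\mathsf E_\sigma$, plus $O(r^{-a+\eps})$.

Under $\mathsf Q_{r/\rho}$, the error term contributes $O(r^{-a+\eps})$. An
explicit term contributes
\[
 r^{-\sigma}\int_1^rs^{\sigma-1}\mathsf Q_s\Psi_\sigma(\log r-\log s)\dd s .
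\]
Since $\sigma<a$, extending the integral to infinity changes this by
$O(r^{-a+\eps})$. The extended integral is a polynomial in $\log r$.
\end{proof}

\begin{proposition}[Expansion at the remote past]\label{prop:exp}
There are polynomials $P_\sigma$, with coefficients in a finite sum of chaoses,
such that for every $\eps>0$
\begin{equation}\label{eq:exp}
 \T_rG=\sum_{\sigma\in\Sigma,\ 0<\sigma<1}r^{-\sigma}P_\sigma(\log r)
 +O(r^{-1+\eps})\quad\text{in }L^p .
\end{equation}
If $b=0$ or $h=H_0$, then
$P_\sigma=\lim_{r\to\infty}\sum_{\sigma(\bn)=\sigma}a_\bn(r)\eta_\bn$ for
$0<\sigma<\omega$.
\end{proposition}

\begin{proof}
\emph{The filter at scale $r$.} With $\dot\chi(u)=-u\chi'(u)$, put
\[
 U_r=r^{H_0}\xi\big(\varphi(r\cdot)\dot\chi\big),\qquad
 \tilde U_r=r^{H_0}\xi\big(\varphi(r\cdot)(1-\chi)\big).
\]
Both are $\cF_{-1}$-measurable, and
\[
 r\partial_rY_r=\cD_rU_r,\qquad Y-Y_r=\cD_r\tilde U_r .
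\]
For $u\le-1$ we have
$\varphi_\beta(ru)=r^{\beta-1}(\beta|u|^{\beta-1}+O(r^{-1}|u|^{\beta-2}))$. By
\eqref{eq:local} and \eqref{eq:HLS}, there are $U,\tilde U$ in the $q$th chaos
with
\begin{equation}\label{eq:U}
 U_r=r^{h-1}(U+O(1/r))\ \text{ in }\sA,\qquad
 \tilde U_r=r^{h-1}(\tilde U+O(1/r))\ \text{ in }L^p .
\end{equation}

\emph{An a priori bound.} Put $G_k(r)=\T_rF^{(k)}(Y_r)$. For $n\ge1$,
\[
 \mathsf s_r^{\otimes n}D^nY_r=\mathsf s_r^{\otimes n}D^nY_1
 +\int_1^r\cD_\rho\,\mathsf s_{r/\rho}^{\otimes n}D^nU_\rho\frac{\dd\rho}\rho .
\]
This is bounded in $L^2(\Omega;\cH^{\otimes n})$, by \eqref{eq:local},
\eqref{eq:U} and $h<1$. By the chain rule, $D^nG_k(r)$ is a finite sum of
permuted tensors
\[
 \T_r\Big[F^{(k+l)}(Y_r)\bigotimes_{i=1}^l
 \mathsf s_r^{\otimes n_i}D^{n_i}Y_r\Big],\qquad n_1+\cdots+n_l=n .
\]
Hence \eqref{eq:ibp} shows that each $G_k$ is bounded in $\sA$. In particular
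it is expandable to order $0$.

\emph{The flow.} Differentiate $F^{(k)}(Y_\rho)$ in $\rho$, integrate over
$[1,r]$, and apply $\T_r=\T_{r/\rho}\T_\rho$. Since $\cD_\rho U_\rho$ is
$\cF_{-\rho}$-measurable,
\begin{equation}\label{eq:flow}
 G_k(r)=\T_rG_k(1)+\int_1^r\T_{r/\rho}\big[U_\rho\,G_{k+1}(\rho)\big]
 \frac{\dd\rho}\rho .
\end{equation}
Suppose that $G_{k+1}$ is expandable to order $a$. By \eqref{eq:U}, the bracket
is expandable to order $\min\{a+1-h,1\}$. By Lemmas~\ref{lem:spec} and
\ref{lem:int}, so is $G_k$. After finitely many steps, every $G_k$ is
expandable to order $1$.

Choose $m$ with $m(1-h)\ge1$. Taylor's formula and \eqref{eq:ibp} give
\begin{equation}\label{eq:taylor}
 \T_rF(Y)=\sum_{k<m}\frac1{k!}G_k(r)\tilde U_r^k+O(1/r)\quad\text{in }L^p .
\end{equation}
Insert the expansions. Since $\bigcap_r\cF_{-r}$ is trivial,
$\T_rF(Y)\to\E F(Y)$, which identifies the term $\sigma=0$. This proves
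\eqref{eq:exp}.

\emph{The first coefficients.} In the same way $G_1(r)\to b$. If $b=0$, the
expansion of $G_1$ therefore starts at an exponent at least
$\min\{\theta/2,1-h\}$. If $h=H_0$, then $U_r=\tilde U_r=0$. In both cases
$U_rG_1(r)=O(r^{-\omega+\eps})$ in $\sA$, and the terms $k\ge1$ of
\eqref{eq:taylor} are $O(r^{-\omega+\eps})$. By \eqref{eq:flow} and
Lemma~\ref{lem:int}, for $0<\sigma<\omega$ the polynomial $P_\sigma$ is a
constant in $\mathsf E_\sigma$, and it equals $\lim_rr^\sigma\Pi_\sigma G_0(r)$.
Finally, \eqref{eq:local} and the chain rule give
\[
 \mathsf p^{\otimes n}\E D^nG_0(r)
 =\Big(\sum_jr^{-\theta_j/2}k_j\partial_{z_j}\Big)^{\otimes n}
 \E F(Y_r(z))\Big|_{z=0}.
\]
Thus $r^\sigma\Pi_\sigma G_0(r)=\sum_{\sigma(\bn)=\sigma}a_\bn(r)\eta_\bn$.
\end{proof}

\section{From one increment to the variation}\label{sec:sums}

The following lemma is a standard martingale approximation \cite{Go,Mc}. We
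include the proof because we need uniform constants.

\begin{lemma}[Block inequality]\label{lem:block}
Let $\Xi\in L^p$ be centered and $\cF_1$-measurable. Then
\begin{equation}\label{eq:block}
 \Big\|\max_{m\le n}\Big|\sum_{0\le k<m}\tau_k\Xi\Big|\Big\|_p\le
 C_p\sqrt n\Big(\|\Xi\|_p+\sum_{l\ge0,\ 2^l\le n}2^{l/2}\|\E_{-2^l}\Xi\|_p\Big).
\end{equation}
If $\|\E_{-r}\Xi\|_2=O(r^{-\alpha})$ with $\alpha>1/2$, then
$N^{-1/2}\sum_{k<\lfloor N\cdot\rfloor}\tau_k\Xi\Rightarrow\varsigma B$ for some
$\varsigma\ge0$.
\end{lemma}

\begin{proof}
If $U$ is $\cF_{a+r}$-measurable and $\E_aU=0$, then $(\tau_{s+kr}U)_k$ is a
martingale difference sequence for each $s$. Apply Burkholder's inequality,
then sum or integrate over $s\in[0,r)$. For integer $r\le2n$, and for real
$r\le T$ respectively, we get
\begin{equation}\label{eq:burk}
 \Big\|\max_{m\le n}\Big|\sum_{k<m}\tau_kU\Big|\Big\|_p\le C\sqrt{nr}\,\|U\|_p,
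 \qquad
 \Big\|\sup_{t\le T}\Big|\int_0^t\tau_sU\dd s\Big|\Big\|_p\le C\sqrt{Tr}\,\|U\|_p .
\end{equation}
Let $2^L\le n<2^{L+1}$. Apply the first bound to $\Xi-\E_{-1}\Xi$ and to
$(\E_{-2^l}-\E_{-2^{l+1}})\Xi$ for $l<L$. Use the triangle inequality for
$\E_{-2^L}\Xi$. This proves \eqref{eq:block}.

For integer $r$, the variable
$\Xi-\E_{-r}\Xi=\sum_{i=-r}^0(\E_{i+1}-\E_i)\Xi$ differs by a coboundary from a
stationary ergodic martingale difference. It therefore satisfies the invariance
principle \cite[Theorem~18.3]{Bi}. By \eqref{eq:block}, the normalized sums of
$\E_{-r}\Xi$ are $O(r^{1/2-\alpha})$, uniformly in $N$. Let $r\to\infty$.
\end{proof}

\paragraph{Construction of the limit processes.}
Apply $\T_s$ to \eqref{eq:exp} and use uniqueness of the expansion. Each
$P=P_\sigma$ then satisfies
\begin{equation}\label{eq:cov}
 \T_sP(x)=s^{-\sigma}P(x+\log s)\qquad(s\ge1,\ x\in\R),
\end{equation}
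and so do its derivatives and translates. For any polynomial satisfying
\eqref{eq:cov} with $\sigma>0$, put $M_r=r^{-\sigma}\cD_rP(\log r)$, $r>0$. Then
$\E_{-r'}M_r=M_{r'}$ for $r'\ge r$, and $M_r$ is centered. If $\sigma<1/2$,
define
\[
 Z[P](t)=\lim_{r\downarrow0}\int_0^t\tau_sM_r\dd s .
\]
The limit is strong: for $r\le r'\le2r$, \eqref{eq:burk} bounds the
contribution of $M_r-M_{r'}$ by $Cr^{1/2-\sigma}(1+|\log r|)^{\deg P}$. Thus
$Z[P]$ is continuous, adapted and linear in $P$. The commutation rules give, for
all $s,t,r,N>0$,
\begin{gather}
 Z[P](s+t)=Z[P](s)+\tau_sZ[P](t),\qquad
 \E_{-r}Z[P](t)=\int_0^t\tau_sM_{r+s}\dd s,\label{eq:add}\\
 \cD_{1/N}Z[P](Nt)=N^{1-\sigma}Z[P(\cdot+\log N)](t)
 =N^{1-\sigma}\sum_j\frac{(\log N)^j}{j!}Z[P^{(j)}](t).\label{eq:scale}
\end{gather}
By \eqref{eq:scale}, $Z[P]$ is $(1-\sigma)$-self-similar when $P$ is constant.
By \eqref{eq:add}, $t^{-1}\E_{-1}Z[P](t)\to P(0)$ as $t\downarrow0$, so every
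chaos present in $P(0)$ is present in $Z[P]$. Monotone convergence of the
kernels gives $Z[\eta_\bn]=Z_\bn$.

We set $Z_{\sigma,j}=Z[P_\sigma^{(j)}]/j!$ and define $\cE_N$ by the identity in
\eqref{eq:gen}. If $1/2\notin\Sigma$, we put $P_{1/2}=0$.

\begin{proposition}[The remainder]\label{prop:rem}
{\rm(i)} If $\deg P_{1/2}\le J$, the bound in \eqref{eq:gen} holds.

{\rm(ii)} If $P_{1/2}=0$, then $\cE_N/\sqrt N\Rightarrow\varsigma B$.

{\rm(iii)} If $P_{1/2}=\sum_{\sigma(\bn)=1/2}b_\bn\eta_\bn$ with real $b_\bn$,
then $\cE_N/\sqrt{N\log N}\Rightarrow\varsigma'B$. If the $b_\bn$ have one sign
and are not all zero, then $\varsigma'>0$.

In {\rm(ii)} and {\rm(iii)} the variances converge as well.
\end{proposition}

\begin{proof}
Write $M^\sigma$ for the family attached to $P_\sigma$, and put
\[
 Z=\sum_{0<\sigma<1/2}Z[P_\sigma],\qquad
 \Xi=G-Z(1)-\int_0^1\tau_sM_1^{1/2}\dd s .
\]
For $r\ge1$, \eqref{eq:add} gives
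\[
 \E_{-r}\Xi=\int_0^1\E_{-r}(G-\tau_sG)\dd s
 +\int_0^1\tau_s\Big(\E_{-r-s}G-\sum_{0<\sigma\le1/2}M_{r+s}^\sigma\Big)\dd s .
\]
By Lemma~\ref{lem:trans} and \eqref{eq:exp}, this is $O(r^{-\alpha})$ in $L^p$
for some $\alpha>1/2$. By \eqref{eq:stat} and \eqref{eq:scale},
\begin{equation}\label{eq:rem}
 \cD_N\cE_N(t)=\sum_{k<\lfloor Nt\rfloor}\tau_kG-Z(Nt)
 =\sum_{k<\lfloor Nt\rfloor}\tau_k\Xi+\int_0^{Nt}\tau_sM_1^{1/2}\dd s+O(N^{1/4}).
\end{equation}
The last term comes from the incomplete cell. Its supremum is bounded by the
maximum of $O(N)$ identically distributed variables with all moments.
Lemma~\ref{lem:block} now gives (ii), with bounds in every $L^p$. Applying
\eqref{eq:block} also to $\int_0^1\tau_sM_1^{1/2}\dd s$ gives (i).

In case (iii), $M_1^{1/2}=P:=P_{1/2}$, and only the integral in \eqref{eq:rem}
matters. By \eqref{eq:beta},
$\langle k_j,k_l(\cdot-s)\rangle_{L^2}\sim w_{jl}s^{-(\theta_j+\theta_l)/2}$ as
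$s\to\infty$. Hence $\E[P\tau_sP]=(v+o(1))/s$, with $v>0$ under the sign
condition. The variance of $\int_0^t\tau_sP\dd s$ is therefore
$(2v+o(1))t\log t$, and it is at most $Ct\log(2+t)$ for all $t$. This gives the
Brownian covariance and, by hypercontractivity, tightness.

It remains to prove Gaussianity. Split the variables of $k^{\otimes\bn}$ into
two nonempty groups, with $\bn=\bn'+\bn''$. Schur's test for the Gram kernel
gives
\[
 \int_0^{NT}\langle k^{\otimes\bn'}(\cdot-s),g\rangle^2\dd s
 \le CN^{1-2\sigma(\bn')}\|g\|_2^2,
\]
and likewise for $\bn''$. As an operator between the two groups,
$\int_0^{Nt}k^{\otimes\bn}(\cdot-s)\dd s$ thus has norm at most
$CN^{1-\sigma(\bn)}=C\sqrt N$. A contraction of a symmetric kernel with itself
is bounded by such an operator norm times the $L^2$ norm. After normalization,
all proper contractions are therefore $O((\log N)^{-1/2})$. The theorems of
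Nualart--Peccati and Peccati--Tudor \cite[Theorems~5.2.7 and 6.2.3]{NP} state
that vanishing contractions and convergent covariances imply joint Gaussian
convergence. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $J$ bound the degrees of the $P_\sigma$. Proposition~\ref{prop:rem} gives
\eqref{eq:gen} and (c). For (a), the last nonzero derivative of $P_\sigma$ is
constant, so its process is nonzero and self-similar. Part (b) follows from
Proposition~\ref{prop:exp}. In (d) we have $\omega>1/2$, so
Proposition~\ref{prop:exp} identifies $P_{1/2}$, and
Proposition~\ref{prop:rem} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (a), $h\le H_0\le1-\theta$, so $\theta<\omega$. If $h<H_0$, then
$\E Y_\infty(z)=z^{[q]}\int\varphi=0$. Subtracting $by$ from $F$ then leaves the
$a_\bn(\infty)$ unchanged, and alters $S_N^F$ by $O(N^h)=o(N^{1-\theta})$.
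Changing $W$ into $-W$ shows that $\E|Y_\infty(z)|^s$ is even in $z$. Hence the
terms with $|\bn|=1$ vanish, and the limit holds with
$c(s)=\sum_{|\bn|=2,\,\sigma(\bn)=\theta}a_\bn(\infty)$.

By \eqref{eq:ibp}, $c(s)=\E[|Y|^s\Theta]$, where $\Theta$ has all moments and
does not depend on $s$. So $c$ is analytic. Expanding $\E Y_\infty(z)^2$ gives
$c(2)=C_h>0$, so the zeros of $c$ are isolated.

In (b), $P_{l\theta/2}=\Phi^{(l)}(0)\eta_{(l,0,\ldots,0)}/l!$ for
$l\theta\le1$. Apply \eqref{eq:gen} and Proposition~\ref{prop:rem}.
\end{proof}

\section{The quadratic variation and its exact rate}

In this section $F(y)=y^2$, so $b=0$. We write $\nu=2-2h=d-2\beta$.

\begin{proposition}[Coefficients for the square]\label{prop:square}
Let $0<\sigma\le1/2$, and put
$\Upsilon_\sigma=c_h^2\sum\cB_{A,A'}\eta_{A+A'}$, the sum being over the pairs
in $\mathcal I$ with $\sigma_{A,A'}=\sigma$. Then
\[
 P_\sigma=\Lambda_{d-\sigma}\Upsilon_\sigma\quad(\sigma\ne\nu),\qquad
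 P_\sigma(x)=P_\sigma(0)+x\Lambda'\Upsilon_\sigma\quad(\sigma=\nu),
\]
where a term with an empty sum is zero. If $\nu\le1/2$, then $P_\nu(0)$ has a
nonzero component in the chaos $2q$. If $h>h_c$, it has one in each of the
chaoses $2,4,\ldots,2q$.
\end{proposition}

\begin{proof}
For $\psi\in C_c^\infty(-\infty,-1)$, let
$\mathsf S_\psi U=\E[Ue^{I_1(\psi)-\|\psi\|_2^2/2}]$. Then
$\mathsf S_\psi I_n(g)=\langle g,\psi^{\otimes n}\rangle$, and these
functionals separate $L^2(\cF_{-1})$. Put
$\psi_j(u)=\int(u-x)_+^{\gamma_j}\psi(x)\dd x$ and
$\psi_A=\prod_{j\in A}\psi_j$. These functions are smooth and vanish near
$-\infty$, and $\mathsf S_\psi\eta_{A+A'}=\psi_A(0)\psi_{A'}(0)$.

By the Cameron--Martin formula, $\mathsf S_\psi\T_r$ is the expectation after
shifting the noise by $r^{-1/2}\psi(\cdot/r)$. This shift turns $Y$ into
$\sum_Ar^{-\sigma(A)}\xi_{A^c}(\varphi\psi_A(\cdot/r))$. Therefore
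\begin{equation}\label{eq:S}
 \mathsf S_\psi\T_rG=\sum_{|A|=|A'|\ge1}r^{-\sigma_{A,A'}}\,
 \E\big[\xi_{A^c}(\varphi\psi_A(\cdot/r))\,
 \xi_{A'^c}(\varphi\psi_{A'}(\cdot/r))\big].
\end{equation}
By homogeneity in $\psi$, the terms with $|A|=m$ correspond to the chaos $2m$.

Let $(A,A')\in\mathcal I$. By \eqref{eq:beta}, the expectation in \eqref{eq:S}
is $c_h^2$ times the integral of Lemma~\ref{lem:scalar}, with
$a=d-\sigma_{A,A'}$, $D_-=\cB_{A,A'}$ and $D_+=\cB_{A',A}$. We may cut $\psi_A$
and $\psi_{A'}$ off to the right of $1$, where $\varphi$ vanishes. Since
$\sigma_{A,A'}+\delta=\nu$, this term of \eqref{eq:S} equals
\[
 c_h^2\,\frac{\cB_{A,A'}+\cB_{A',A}}2\,\Lambda_a\,\psi_A(0)\psi_{A'}(0)\,
 r^{-\sigma_{A,A'}}+\mathrm{const}\cdot r^{-\nu}+O(1/r),
\]
with $\Lambda'\log r$ in place of $\Lambda_a$ if $\sigma_{A,A'}=\nu$.

For $A=A'=[q]$, put $g=\psi_{[q]}$. Then
\[
 \int\varphi_\beta(u)g(u/r)\dd u
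 =r^{\beta+1}\int_{-\infty}^0(-u)^\beta[g(u+1/r)-g(u)]\dd u
 =r^\beta(e_\psi+O(1/r)),
\]
where $e_\psi=\int_{-\infty}^0(-u)^\beta g'(u)\dd u$. This term of \eqref{eq:S}
is thus $c_h^2e_\psi^2r^{-\nu}+O(1/r)$. Comparison with \eqref{eq:exp} proves
the formulas for $P_\sigma$.

We next show that $e_\psi\ne0$ for some $\psi$. Take a nonzero $\psi\ge0$ and
translate it to the left by $L$. Then $e_\psi$ becomes
$\int_{-\infty}^L(L-u)^\beta g'(u)\dd u$. If $\beta=0$, this is $g(L)>0$.
Otherwise, note that $g\ge0$, $g=O(u^\alpha)$ and $g'=O(u^{\alpha-1})$ at
infinity, where $\alpha=\sum_j\gamma_j<-1$. Integrating by parts on $u<L/2$, we
obtain
\[
 \beta\int_{-\infty}^{L/2}(L-u)^{\beta-1}g(u)\dd u+O(L^{\beta+\alpha})
 \sim\beta L^{\beta-1}\int g\ne0 .
\]

Finally let $h>h_c$. Then $\beta>0$, and $\nu<\theta$ is the leading exponent.
Also $\varphi\ge0$, and $\varphi\ge cr^{\beta-1}$ on $[-r,-r/2]$. For nonzero
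$\psi\ge0$, restricting the time integrals to this interval shows that every
term of \eqref{eq:S} is at least $cr^{-\nu}$. This proves the last assertion.
\end{proof}

\begin{lemma}[The remainder does not degenerate]\label{lem:lower}
For $t>0$ and large $N$, $\|\cE_N(t)\|_2\ge c\sqrt N$.
\end{lemma}

\begin{proof}
By \eqref{eq:add}, $(1-\tau_{1/2})Z(s)=(1-\tau_s)Z(1/2)$, which is bounded in
$L^2$. With $n=\lfloor Nt\rfloor$, the first identity in \eqref{eq:rem} gives
\[
 2\|\cE_N(t)\|_2\ge\Big\|(1-\tau_{1/2})\sum_{k<n}\tau_kG\Big\|_2-C .
\]
The kernel of order $2q$ of the variable on the right has Fourier transform
\[
 (1-e^{-is/2})\sum_{k<n}e^{-iks}\,\operatorname{Sym}(\hat f\otimes\hat f)(\lambda),
 \qquad s=\lambda_1+\cdots+\lambda_{2q}.
\]
Here $\hat f$ is the symmetrization of
$\hat\varphi(\sum_j\lambda_j)\prod_j\Gamma(1+\gamma_j)(-i\lambda_j)^{-1-\gamma_j}$,
and $\hat\varphi(\pi)\ne0$ by \eqref{eq:hat}. The point $(\pi/q,\ldots,\pi/q)$
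is fixed by all permutations, and $s=2\pi$ there. The first and last factors
are therefore bounded away from zero near that point. Since
$\int_{|s-2\pi|<\eps}|\sum_{k<n}e^{-iks}|^2\dd s\ge cn$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
For $h>3/4$ put $\cW=Z[P_\nu]$. Propositions~\ref{prop:square} and
\ref{prop:rem}(i), with $J=1$, give \eqref{eq:quad} and the bound on $\cE_N$.

Let $h\ne3/4$. If no $\sigma_{A,A'}$ equals $1/2$, then $P_{1/2}=0$.
Proposition~\ref{prop:rem}(ii) applies, and $\varsigma>0$ by
Lemma~\ref{lem:lower}. Otherwise $P_{1/2}=\Lambda_{d-1/2}\Upsilon_{1/2}$ has
nonzero coefficients of one sign, and Proposition~\ref{prop:rem}(iii) applies.
This proves (b).

Exactly $\mu^2$ pairs have $\sigma_{A,A'}=\theta<1/2$, and for them
$\cB_{A,A'}Z_{A+A'}=\cB_*R$. The three cases of (a) are $\theta<\nu$,
$\theta=\nu$ and $\theta>\nu$. In each case we keep the largest term of
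\eqref{eq:quad}. In the third case $P_\nu$ is constant, and the properties of
$\cW$ follow from Proposition~\ref{prop:square}. All variables lie in the
chaoses of order at most $2q$, so $L^2$ estimates are equivalent to
$\mathbb D^{k,p}$ estimates.

For (c), suppose first that $\min\{\sigma_*,\nu\}<1/2$. The error is then
governed by the second largest term of \eqref{eq:quad}. If $\sigma_*\le\nu$,
this term is a positive combination of the $Z_{A+A'}(t)$ with
$\sigma_{A,A'}=\sigma_*$, and it carries a factor $\log N$ when $\sigma_*=\nu$.
It is nonzero because the kernels are nonnegative. If $\nu<\sigma_*$, the term
is $N^{1-\nu}\cW(t)$. Then $P_\nu$ is a nonzero constant, so $\cW(t)\ne0$ by
self-similarity.

If $\min\{\sigma_*,\nu\}\ge1/2$, the error equals $N^{\theta-1}\cE_N(t)$. For
$h\ne3/4$, use (b) and the convergence of variances. For $h=3/4$, use the upper
bound in (b) and Lemma~\ref{lem:lower}.
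\end{proof}

\section{The anisotropic Gaussian--Rosenblatt transition}\label{sec:cross}

In this section $h\le1/4$, and constants do not depend on $h$. The formula for
$\Lambda_d$ gives $h\Lambda_d\to2\mathrm B(d/2,1-d)$ as $h\downarrow0$. Hence
$c_h^2=O(h)$ and $C_h/h\to\overline C$.

We use one limit theorem from \cite[Theorem~3.4]{A}, which holds for every
admissible kernel. As $h\downarrow0$, the finite-dimensional distributions of
$(X_t)_{t>0}$ converge to those of $((\zeta_t-\zeta_0)/\sqrt2)_{t>0}$, where
the $\zeta_t$ are independent standard Gaussian variables.

\begin{lemma}[Uniform leading term]\label{lem:unif}
There is $\eps\in(0,1/2-\theta)$ such that
\[
 \big\|\E_{-r}\big(Y^2-1-C_hR(1)\big)\big\|_2\le Ch\,r^{-\theta-\eps}
 \qquad(r\ge2).
\]
If $\bar Y$ is the conditional expectation of $Y$ given the noise on $[-2,1]$,
then $\|Y-\bar Y\|_2\le C\sqrt h$.
\end{lemma}

\begin{proof}
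Restrict all Malliavin derivatives to $(-\infty,-r)$. By \eqref{eq:HLS}, the
part $u<-r/2$ of the filter contributes $O(\sqrt h\,r^{h-1})$ to $Y$ and to its
derivatives. For $-r/2\le u\le1$, put
$k_{j,u}=(u-\cdot)^{\gamma_j}\1_{(-\infty,-r)}$. Then
\[
 \|k_{j,u}\|_2\le Cr^{-\theta_j/2},\qquad
 \|k_{j,u}-k_{j,0}\|_2\le Cr^{-\theta_j/2}(|u|/r)^{1/4}.
\]
The remaining part of $D^mY$ is a sum over the ordered subsets
$A=\{j_1,\ldots,j_m\}$ of the terms
\[
 \xi_{A^c}\big(u\mapsto\varphi(u)\1_{\{u\ge-r/2\}}\,
 k_{j_1,u}\otimes\cdots\otimes k_{j_m,u}\big).
\]
We have $-H_0<\beta\le1/4-H_0<-1/4$. Hence $(1+|u|)^{1/4}\varphi_\beta$ is
bounded in $L^s$, uniformly in $h$, for $1\le s\le1/(H_0+\theta/2)$. For
nonempty $A$, this range contains the exponent $1/(H_0+\sigma(A))$ required in
\eqref{eq:HLS}.

Put $Y'=\mu\,\xi_{[q]\setminus\{1\}}(\varphi)$, so that $\E Y'^2=C_h$. For small
$\eps>0$, the preceding bounds give
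\[
 \|DY-k_{1,0}Y'\|_2\le C\sqrt h\,r^{-\theta/2-\eps},\qquad
 \|D^mY\|_2\le C\sqrt h\,r^{-\theta}\quad(m\ge2).
\]
The kernel of order $2m$ of $\E_{-r}Y^2$ is the symmetrization of
$\E[D^mY\otimes D^mY]/m!^2$. Taking $\eps\le\theta$, we get
\[
 \E_{-r}(Y^2-1)=C_hI_2(k_{1,0}^{\otimes2})+O(hr^{-\theta-\eps}).
\]
On the other hand,
$\E_{-r}R(1)=I_2(\int_0^1k_{1,u}^{\otimes2}\dd u)=I_2(k_{1,0}^{\otimes2})+O(1/r)$.
This proves the first bound. For the second, the isometry gives
$\|Y-\bar Y\|_2^2\le\E\int_{-\infty}^{-2}(D_xY)^2\dd x\le Ch$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Put $\bar G=\bar Y^2-\E\bar Y^2$ and $\Xi=Y^2-1-\bar G-C_hR(1)$. Note that
$\E_{-2}\bar G=0$. Lemma~\ref{lem:unif} therefore gives
$\|\Xi\|_p\le C\sqrt h$, and $\|\E_{-r}\Xi\|_p\le Chr^{-\theta-\eps}$ for
$r\ge2$. Let
$\mathcal G_N(t)=N^{-1/2}\cD_{1/N}\sum_{k<\lfloor Nt\rfloor}\tau_k\bar G$. By
\eqref{eq:stat} and \eqref{eq:block},
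\begin{equation}\label{eq:cross}
 \Big\|\sup_{t\le T}\big|\mathcal Q_N(t)-\mathcal G_N(t)
 -C_{h_N}N^{1/2-\theta}R(\lfloor Nt\rfloor/N)\big|\Big\|_p
 \le C\big(\sqrt{h_N}+\lambda_NN^{-\eps}\big).
\end{equation}
By \eqref{eq:block}, $\sup_{[0,T]}|\mathcal G_N|$ is bounded in $L^p$. Dividing
\eqref{eq:cross} by $\lambda_N$ settles the case $\lambda_N\to\infty$.

The sequence $(\tau_k\bar G,\,W_{k+1}-W_k)_{k\in\mathbb Z}$ is stationary and
$2$-dependent, and its moments are bounded uniformly in $h$. Its two
coordinates are uncorrelated at all lags, because $\bar G$ lies in even
chaoses. By the quoted theorem and Lemma~\ref{lem:unif}, $(\tau_k\bar Y)_k$
converges in law, with all moments, to a standard Gaussian sequence with
correlation $-1/2$ at lag one and $0$ at larger lags. Hence
\[
 \sum_{|k|\le2}\E[\bar G\,\tau_k\bar G]\longrightarrow2+2\cdot\tfrac12=3 .
\]
The invariance principle for $2$-dependent triangular arrays now shows that
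$(\mathcal G_N,W)$ converges in law to $(\sqrt3B,W)$ on compact intervals, with
$B$ independent of $W$. The second marginal does not depend on $N$. By Lusin's
theorem, we may therefore replace $W$ by its measurable function $R$. Combining
this with \eqref{eq:cross} completes the proof.
\end{proof}

\section{Scope and conclusion}\label{sec:scope}

The normalization and the limit of the quadratic variation are now determined
for every admissible monomial kernel and every $h\in(0,1)$. The exponent of the
Rosenblatt error is determined throughout $h<h_c$. The expansion
\eqref{eq:gen} holds for all these parameters and needs no regularity of $F$.

Three finer points are not settled here. First, if $h\ge(1+\theta)/2$,
$h\ne H_0$ and $1/2\in\Sigma$, we bound the remainder for general $F$ but do
not identify its limit law. Second, Theorem~\ref{thm:quad}(c) leaves a power of
$\log N$ undetermined when $h=3/4$ and $\sigma_*\ge1/2$. This can occur only
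for isotropic kernels with $q\le3$. Third, we prove $\varsigma>0$ for the
square only.

\appendix
\section{The scalar two-filter integral}\label{app}

This appendix supplies the deterministic estimate used in
Proposition~\ref{prop:square}. We write $\hat g(z)=\int e^{-izu}g(u)\dd u$ and
$\langle z\rangle=1+|z|$. The filter has Fourier transform
\begin{equation}\label{eq:hat}
 \hat\varphi_\beta(z)=m(z)e(z),\qquad m(z)=\Gamma(1+\beta)(-iz)^{-\beta},\qquad
 e(z)=\int_0^1e^{-izu}\dd u .
\end{equation}

\begin{lemma}[Two-term asymptotics]\label{lem:scalar}
Let $0<a<d$, so that $\delta=a-2\beta\in(-1,2)$. Let $K(w)=D_\pm|w|^{-a}$ for
$\pm w>0$, and let $g_1,g_2\in C_c^\infty(\R)$. There is a constant $c$ such
that, as $r\to\infty$,
\begin{multline*}
 \iint\varphi_\beta(u)\varphi_\beta(v)g_1(u/r)g_2(v/r)K(u-v)\dd u\dd v\\
 =\frac{D_++D_-}2\,g_1(0)g_2(0)\Lambda_a+c\,r^{-\delta}
 +O\big(r^{-1}(1+r^{-\delta})\log r\big).
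\end{multline*}
If $\delta=0$, then $\Lambda_a$ is replaced by $\Lambda'\log r$.
\end{lemma}

\begin{proof}
Put $m_i=(2\pi)^{-1}m*\hat g_i$. Since $\hat g_i$ is a Schwartz function,
$|m_i(z)|\le C\langle z\rangle^{-\beta}$, and
$m_i(z)=g_i(0)m(z)+O(|z|^{-\beta-1})$ for $|z|\ge1$. From
$|e|+|e'|\le C\langle\cdot\rangle^{-1}$ we get
\[
 |e((z-x)/r)-e(z/r)|\le Cr^{-1}\langle x\rangle^2\langle z/r\rangle^{-1}.
\]
The Fourier transform of $\varphi_\beta g_i(\cdot/r)$ at $z/r$ is therefore
\[
 \frac{r^\beta}{2\pi}\int m(z-x)\,e\Big(\frac{z-x}r\Big)\hat g_i(x)\dd x
 =r^\beta\Big[m_i(z)e(z/r)
 +O\big(r^{-1}\langle z\rangle^{-\beta}\langle z/r\rangle^{-1}\big)\Big].
\]
The function $\hat K$ is homogeneous of degree $a-1$, with even part
$(D_++D_-)\Gamma(1-a)\sin(\pi a/2)|z|^{a-1}$. Also
$\int\langle z\rangle^{-2\beta}|z|^{a-1}\langle z/r\rangle^{-2}\dd z
=O((1+r^\delta)\log r)$. By Parseval's formula, the integral in the lemma
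equals, up to the stated error,
\[
 r^{-\delta}\int\mathsf m(z)|e(z/r)|^2\dd z,\qquad
 \mathsf m(z)=\frac1{2\pi}m_1(-z)m_2(z)\hat K(z).
\]

Write $\mathsf m=(2\pi)^{-1}g_1(0)g_2(0)|m|^2\hat K\1_{\{|z|>1\}}+\mathsf m_1$.
Then $\mathsf m_1$ is locally integrable, and is $O(|z|^{\delta-2})$ at
infinity. If $\delta\ge1$, it contributes $O(r^{-1}\log r)$. If $\delta<1$, it
contributes $r^{-\delta}\int\mathsf m_1+O(1/r)$, because
$0\le1-|e(z)|^2\le\min\{1,z^2\}$. The first part of $\mathsf m$ contributes
\[
 \frac{D_++D_-}2\,g_1(0)g_2(0)\,\frac2\pi\Gamma(1+\beta)^2\Gamma(1-a)
 \sin\frac{\pi a}2\int_{1/r}^\infty z^{\delta-1}|e(z)|^2\dd z .
\]
Since $|e(z)|^2=2(1-\cos z)/z^2$, for $\delta\ne0$ the last integral equals
\[
 \frac\pi{\Gamma(3-\delta)\sin(\pi\delta/2)}-\frac{r^{-\delta}}\delta
 +\int_0^{1/r}z^{\delta-1}(1-|e(z)|^2)\dd z .
\]
This identity is classical for $0<\delta<2$, and it extends to $-2<\delta<0$ by
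analytic continuation. Its last term is $O(r^{-\delta-2})$. For $\delta=0$, the
integral is $\log r+\mathrm{const}+O(r^{-2})$. The resulting constants are
$\Lambda_a$ and $\Lambda'$.
\end{proof}

\end{document}
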